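\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\EF}{\widetilde{E}\mathcal{F}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}
\newcommand{\Mpi}{\underline{\pi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\uF}{\underline{\mathbb{F}}_p}
\newcommand{\SliceSS}{\textup{SliceSS}}

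\title[Exact regions and Tate strata]{Exact regions and Tate strata in the equivariant slice spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meier, Shi, and Zeng stratified the slice spectral sequence of a $G$-spectrum by comparing its localizations at families of subgroups. For every finite group and every pair of families, we determine exactly the $RO(G)$-bidegrees in which this comparison is always an isomorphism. In particular, we find the exact support of the slice $\E_2$-page. We then show that each stratum depends only on the geometric fixed points at the bottoms of the elementary abelian sections that cross it, and that none of these can be omitted. For cyclic $p$-groups, each stratum is an ordinary Tate spectral sequence of a single geometric fixed point tower.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

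The slice spectral sequence of Dugger \cite{Dugger} and Hill, Hopkins, and Ravenel \cite{HHR} computes the equivariant homotopy groups of a $G$-spectrum $X$ from its slices. Its charts break up into sectors with visibly different behavior.

Meier, Shi, and Zeng \cite{MSZ} explained this using the localized slice spectral sequence of \cite{MSZloc}. An inclusion $\FF\subset\FF'$ of families of subgroups gives a map
\[\varphi\colon \EF\wedge\SliceSS(X)\longrightarrow \EF'\wedge\SliceSS(X).\]
Let $\FF_{\le h}$ be the family of subgroups of order at most $h$, and write $\varphi_h$ for the map associated to $\varnothing\subset\FF_{\le h}$. The main theorem of \cite{MSZ} says that, in non-negative stems, $\varphi_h$ is an isomorphism of spectral sequences on or above a line of slope $h-1$. This leaves two questions.
\begin{enumerate}
\item What is the full region in which $\varphi$ is an isomorphism?
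\item How little of $X$ is needed to determine the stratum between two consecutive lines?
\end{enumerate}

We index classes by their stem $\alpha\in RO(G)$ and their slice dimension $m$. Thus $\E_2^{\alpha,m}=\Mpi_\alpha P^m_mX$, and the filtration is $s=m-|\alpha|$. For $H\subset G$, put
\[\delta_H=\delta_H(\alpha,m)=\frac{m}{|H|}-|\alpha^H|.\]
This number is positive, zero, or negative according as $(\alpha,m)$ is above, on, or below the line $\mathcal{L}_{H,V}$ of slope $|H|-1$ in \cite{MSZ}.

For a prime $p$, let $O^p(H)$ be the smallest normal subgroup of $H$ whose index is a power of $p$. A \emph{block} is a set of the form
\[\BB_p(L)=\{H\subset G : O^p(H)\text{ is conjugate to }L\},\qquad L=O^p(L).\]
We call it \emph{active in dimension $m$} if $|L|$ divides $m$.

\begin{thmx}[Exact comparison]\label{thm:A}
Let $G$ be a finite group, let $\FF\subset\FF'$ be families, and put $\CC=\FF'\setminus\FF$. The map $\varphi$ is an isomorphism on $\E_2^{\alpha,m}$ for every $G$-spectrum $X$ if and only if every block $\BB$ active in dimension $m$ satisfies one of the following conditions:
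\begin{enumerate}
\item[(a)] $\delta_H>0$ for all $H\in\BB\cap\CC$;
\item[(b)] $\BB\subset\CC$, and $\delta_H<0$ for all $H\in\BB$.
\end{enumerate}
In this case $\varphi$ matches all differentials originating in $(\alpha,m)$. It still does so if $\delta_H>0$ is weakened to $\delta_H>-1$ in \textup{(a)}.
\end{thmx}

Here ``matches'' means that $\varphi$ is surjective on each $\E_r^{\alpha,m}$ and identifies the images of the differentials leaving this bidegree (Definition~\ref{df:match}).

The isomorphism regions of \cite{MSZ} are recovered by asking that $\delta_H\geq 0$ for all $H\in\CC$. Theorem~\ref{thm:A} shows that only subgroups in active blocks matter. On the integer-graded page in positive stems, the slope $h-1$ for $\varphi_h$ therefore improves to $h_m-1$, where $h_m$ is the largest order $\le h$ of a subgroup in an active block. If $m$ is prime to $|G|$, only subgroups of prime-power order count. If $G$ is a $p$-group, the theorem shows that the half-planes $\delta_H>0$ used in the proof in \cite{MSZ} are optimal. For these groups the gain comes from Theorems~\ref{thm:C} and~\ref{thm:D} below.

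Taking $\FF$ empty and $\FF'$ to be all subgroups replaces the vanishing cones of \cite{HHR,MSZ} with an exact answer.

\begin{thmx}[Exact support]\label{thm:B}
There is a $G$-spectrum with $\E_2^{\alpha,m}\neq0$ if and only if, on some block active in dimension $m$, the function $H\mapsto\delta_H$ is neither everywhere positive nor everywhere negative. For an integer stem $x\ne0$, this says that for some prime $p$ and some $L=O^p(L)$,
\[|L|\text{ divides }m\qquad\text{and}\qquad |L|\le m/x\le |L|\cdot|N_G(L)/L|_p .\]
\end{thmx}

\subsection{The strata}
For a family $\FF$, let $T_\FF Z=\EF\wedge F(E\FF_+,Z)$ be the Tate construction of Greenlees and May \cite{GM}. Let $\hE(\FF)$ be the spectral sequence of the filtered $G$-spectrum $T_\FF P_\bullet X$. Define
\begin{align*}
\RR^+_\FF&=\{(\alpha,m): \delta_H>0\text{ for }H\in\FF,\ \delta_K<0\text{ for }K\notin\FF\},\\
\RR^-_\FF&=\{(\alpha,m): \delta_H<0\text{ for }H\in\FF,\ \delta_K>0\text{ for }K\notin\FF\}.
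\end{align*}
Suppose that $h<h'$ are consecutive orders of subgroups and $\FF=\FF_{\le h}$. On the integer-graded page, these two regions are the open sectors between the slopes $h-1$ and $h'-1$ in the first and third quadrants.

The \emph{boundary} $\partial\FF$ is the set of $H\in\FF$ that are normal in some $K\notin\FF$ with $K/H$ elementary abelian.

\begin{thmx}[Tate strata]\label{thm:C}
Let $\FF$ be a family and $X$ a $G$-spectrum.
\begin{enumerate}
\item On $\RR^+_\FF$, the natural map $\E_2^{\alpha,m}\to\hE_2^{\alpha,m}(\FF)$ is injective. On $\RR^-_\FF$, the natural map $\hE_2^{\alpha+1,m}(\FF)\to\E_2^{\alpha,m}$ is surjective. Each is bijective if, in addition, $|\delta_K|>1$ for all $K\notin\FF$. Each matches the differentials whose source and target lie in the region.
\item The filtered spectrum $T_\FF P_\bullet X$ is a finite iterated extension of pieces indexed by the conjugacy classes in $\partial\FF$. The piece for $H$ is obtained by applying an exact functor to $\Phi^HP_\bullet X$ with its Borel action of $N_G(H)/H$.
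\item No class in $\partial\FF$ can be omitted. If $H\in\partial\FF$, $(\alpha,m)\in\RR^\pm_\FF$, and $|H|$ divides $m$, then there is an $m$-slice $Y$ with $\Mpi_\alpha Y\ne0$ and with $\Phi^JY=0$ for all $J\in\FF$ not conjugate to $H$.
\end{enumerate}
\end{thmx}

The description in \cite{MSZ} uses genuine equivariant data at all subgroups outside $\FF$. For cyclic $p$-groups, one subgroup and a Borel action suffice.

\begin{thmx}[Cyclic groups]\label{thm:D}
Let $G=C_{p^n}$, $H_k=C_{p^k}$, and $\FF_k=\FF_{\le p^k}$.
\begin{enumerate}
\item For $0\le k<n$, the $G/G$-level of $\hE(\FF_k)$ is the spectral sequence of the ordinary Tate construction $(\Phi^{H_k}P_\bullet X)^{t\,G/H_k}$. In $RO(G)$-degrees,
\[\hE_2^{\alpha,m}(\FF_k)(G/G)\cong\pi_0\big(S^{-\alpha^{H_k}}\wedge\Phi^{H_k}P^m_mX\big)^{t\,G/H_k}.\]
\item If $|\delta_H|>2n$ for all $H\subset G$, then, whatever the signs of the $\delta_H$,
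\[\E_2^{\alpha,m}\cong\bigoplus_{\delta_{H_k}>0>\delta_{H_{k+1}}}\hE_2^{\alpha,m}(\FF_k)\ \oplus\bigoplus_{\delta_{H_k}<0<\delta_{H_{k+1}}}\hE_2^{\alpha+1,m}(\FF_k).\]
\end{enumerate}
\end{thmx}

For every non-cyclic $p$-group, some stratum requires subgroups of more than one order (Remark~\ref{rmk:noncyclic}).

\subsection{Earlier work and further questions}
\subsubsection*{Tate diagrams}
Ullman \cite{UllmanThesis} introduced the order families and compared the slice spectral sequence with the homotopy fixed point and homotopy orbit spectral sequences. See \cite{DLS} for the resulting Tate diagram and \cite{Carrick} for a filtered refinement. In \cite{MSZ}, the authors announce work with Liu and Yan on a generalized Tate diagram and the negative cone. Theorem~\ref{thm:C}(1) is a statement of the kind announced there, and we claim no credit for that idea. Our contribution to question (2) is Theorem~\ref{thm:C}(2),(3) and Theorem~\ref{thm:D}.

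\subsubsection*{Methods}
As in \cite{MSZ}, we start from the connectivity criterion of Hill and Yarnall \cite{HY}. The blocks come from Dress's idempotents \cite{Dress}. The examples proving that Theorem~\ref{thm:A} is sharp are built from Wilson's slice spheres \cite{Wilson}, and the divisibility condition reflects his notion of a jump. Ghosh and Kumar \cite{GK} showed that subgroups of prime-power order determine the range of slices of $S^V\wedge H\underline M$ for cohomological $\underline M$. Lemma~\ref{lem:orbit} extends the Tate orbit lemma of Nikolaus and Scholze \cite[Lemma I.2.1]{NS}. Its proof uses Quillen's theorem through Euler classes, a device familiar from Carlsson's work \cite{Carlsson}.

\subsubsection*{What remains open}
For a general group and a general pattern of signs of the $\delta_H$, we only filter the $\E_2$-term by subquotients of Tate groups (Proposition~\ref{prop:filtration}). Also, the necessity in Theorem~\ref{thm:A} concerns the $\E_2$-page. On later pages, a class can be killed after localization by a differential that starts outside the region.

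\begin{quest}
For fixed $r>2$, where exactly is $\varphi$ injective on $\E_r$ for all $X$?
\end{quest}

\subsection{Organization of the paper}
Section~\ref{sec:slices} collects estimates for slices. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:exact}, Theorem~\ref{thm:C} in Section~\ref{sec:strata}, and Theorem~\ref{thm:D} in Section~\ref{sec:cyclic}.

\subsection*{Notations and conventions}
\begin{enumerate}
\item Groups are finite, $G$-spectra are genuine, and slices are regular \cite{Ullman}. The slice covers of $X$ form a decreasing filtration $P_\bullet X$.
\item For a decreasing filtration $U_\bullet$, we write $U^j_i$ for the cofiber of $U_{j+1}\to U_i$. Its spectral sequence has $\E_2^{\alpha,m}=\Mpi_\alpha U^m_m$ and $d_r\colon\E_r^{\alpha,m}\to\E_r^{\alpha-1,m+r-1}$.
\item For real $c$, a spectrum or $G$-spectrum \emph{lives in degrees $\ge c$} if its homotopy groups or Mackey functors vanish in integer degrees $<c$. Living in degrees $\le c$ is defined similarly.
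\item $\PP_H$ is the family of proper subgroups of $H$, and $\FF[H]$ is the family of subgroups not containing a normal subgroup $H$.
\end{enumerate}

\section{Slices and geometric fixed points}\label{sec:slices}

For a $G$-spectrum $Z$ and $H\subset G$, put
\[\Phi^HZ=(\EP_H\wedge Z)^H,\qquad \Psi^HZ=F(\EP_H,Z)^H.\]
The \emph{geometric isotropy} of $Z$ is the set of $H$ with $\Phi^HZ\ne0$. We use the following standard facts.

The functor $E\FF_+\wedge-$ preserves $\Phi^H$ for $H\in\FF$ and kills it for $H\notin\FF$, and $\EF\wedge-$ does the opposite. The functors $F(E\FF_+,-)$ and $F(\EF,-)$ have the corresponding effects on $\Psi^H$. Moreover, $\Phi^J(G_+\wedge_KZ)$ is the sum of the $\Phi^{g^{-1}Jg}Z$ over $gK\in(G/K)^J$, and likewise for $\Psi^J$.

For $N$ normal in $G$, the geometric inflation $\phi_N^*Z=\EF[N]\wedge\operatorname{inf}Z$ identifies $G/N$-spectra with the $G$-spectra whose geometric isotropy consists of subgroups containing $N$ \cite[II.9]{LMS}. It satisfies $\Phi^J\phi_N^*=\Phi^{J/N}$ and $\Psi^J\phi_N^*=\Psi^{J/N}$ for $J\supset N$. Both functors vanish on $\phi_N^*Z$ for other $J$.

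\begin{lem}\label{lem:detect}
A $G$-spectrum $Z$ lives in degrees $\ge c$ if and only if every $\Phi^HZ$ does. It lives in degrees $\le c$ if and only if every $\Psi^HZ$ does. If $A$ is a finite $G$-spectrum, then $\Psi^H(A\wedge Z)\simeq\Phi^HA\wedge\Psi^HZ$.
\end{lem}

\begin{proof}
The fiber of $Z^H\to\Phi^HZ$ is a colimit of spectra $Z^J$ with $J\subsetneq H$. The cofiber of $\Psi^HZ\to Z^H$ is a limit of such spectra. The first two claims follow by induction on $|H|$. For the last, $\Psi^H(A\wedge Z)=F(\EP_H\wedge DA,Z)^H$, and $\EP_H\wedge DA\simeq\phi_H^*(D\Phi^HA)$.
\end{proof}

\begin{prop}\label{prop:slice}
A $G$-spectrum $Y$ is an $m$-slice if and only if, for every $H\subset G$, the spectrum $\Phi^HY$ lives in degrees $\ge m/|H|$ and $\Psi^HY$ lives in degrees $\le m/|H|$.
\end{prop}

\begin{proof}
By \cite[Theorem 2.5]{HY}, the condition on $\Phi^H$ is equivalent to $Y$ being slice $\ge m$. In particular, $G_+\wedge_H\Sigma^k\EP_H$ is slice $\ge k|H|$. So if $Y$ is slice $\le m$, then $\pi_k\Psi^HY=0$ for $k|H|>m$.

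Conversely, assume the condition on $\Psi^H$, and let $k|H|>m$. For $J\subset H$, the spectrum $\Psi^J(S^{-k\rho_H}\wedge Y)=\Sigma^{-k|H|/|J|}\Psi^JY$ lives in negative degrees. By Lemma~\ref{lem:detect}, $[\Sigma^jS^{k\rho_H},Y]^H=0$ for all $j\ge0$. Thus $Y$ is slice $\le m$.
\end{proof}

Consequently, induction preserves $m$-slices, and $\phi_N^*$ takes $m$-slices to $m|N|$-slices (see also \cite{Ullman}). For an $m$-slice $Y$, we obtain the basic estimate:
\begin{equation}\label{eq:estimate}
\begin{aligned}
&\Phi^H(S^{-\alpha}\wedge Y)\text{ lives in degrees }\ge\delta_H(\alpha,m),\\
&\Psi^H(S^{-\alpha}\wedge Y)\text{ lives in degrees }\le\delta_H(\alpha,m).
\end{aligned}
\end{equation}
We always use it together with Lemma~\ref{lem:detect}.

\begin{df}\label{df:match}
A map $f\colon\E\to\E'$ of spectral sequences \emph{matches the $d_r$-differentials at $(\alpha,m)$} if it is surjective on $\E_r^{\alpha,m}$ and maps $d_r(\E_r^{\alpha,m})$ isomorphically onto $d_r(\E_r'^{\,\alpha,m})$.
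\end{df}

In this case $d_rx\ne0$ if and only if $d_rf(x)\ne0$, and every $d_r$-differential of $\E'$ leaving $(\alpha,m)$ arises in this way. These are the conditions on differentials in \cite{MSZ}.

\begin{lem}\label{lem:match}
Let $U_\bullet\to U'_\bullet$ be a map of filtered $G$-spectra with fiber $D_\bullet$. If $\Mpi_{\alpha-1}D^j_j=0$ for $m\le j\le m+r-1$, then the map matches the $d_r$-differentials at $(\alpha,m)$.
\end{lem}

\begin{proof}
Put $l=m+r-1$. For $m\le i\le j\le l$ we have $\Mpi_{\alpha-1}D^j_i=0$. So the map is surjective on $\Mpi_\alpha U^j_i$ and injective on $\Mpi_{\alpha-1}U^j_i$. Now $\E_r^{\alpha,m}$ is a quotient of $\Mpi_\alpha U_m^{l-1}$, and
\[d_r(\E_r^{\alpha,m})=\partial(\Mpi_\alpha U_m^{l-1})\big/\partial(\Mpi_\alpha U_{m+1}^{l-1}),\]
where both boundary maps $\partial$ take values in $\Mpi_{\alpha-1}U^l_l$. The numerator and the denominator are each mapped bijectively to their primed versions.
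\end{proof}

\section{The exact comparison theorem}\label{sec:exact}

Fix a prime $p$. By Dress \cite{Dress} (see also \cite{Bohme}), the $p$-local Burnside ring of $G$ has orthogonal idempotents $e_L$ with sum $1$, one for each block $\BB_p(L)$. The mark of $e_L$ at $H$ is $1$ if $H\in\BB_p(L)$ and $0$ otherwise. Hence $(P_\bullet X)_{(p)}$ is the sum of the filtered spectra $e_L(P_\bullet X)_{(p)}$, and the localized spectral sequences split accordingly.

\begin{lem}\label{lem:block}
If $Y$ is an $m$-slice, then so is $Y_L=e_LY_{(p)}$. Both $\Phi^HY_L$ and $\Psi^HY_L$ vanish for $H\notin\BB_p(L)$. If $|L|$ does not divide $m$, then $Y_L=0$.
\end{lem}

\begin{proof}
Slice cells are compact, so $m$-slices are closed under filtered colimits and retracts. An element of the Burnside ring acts on $\EP_H$, and hence on $\Phi^H$ and $\Psi^H$, through its mark at $H$. This proves the first two claims. If $|L|$ does not divide $m$, then $m/|H|$ is not an integer for any $H\in\BB_p(L)$. So $\Phi^HY_L$ lives in degrees $\ge(m+1)/|H|$ for all $H$. Thus $Y_L$ is both slice $\ge m+1$ and slice $\le m$, and is zero.
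\end{proof}

For the necessity in Theorem~\ref{thm:A}, we need slices with large geometric fixed points in every admissible dimension. Wilson \cite{Wilson} constructs the following spectra for $d(J)=\lfloor m/|J|\rfloor$.

\begin{lem}\label{lem:spheres}
Let $d$ be a conjugation-invariant integer-valued function on the subgroups of a group $Q$. There is a finite $Q$-spectrum $A$ such that $\Phi^QA\simeq S^{d(Q)}$ and each $\Phi^JA$ is a finite, possibly empty, wedge of copies of $S^{d(J)}$.
\end{lem}

\begin{proof}
Start with $S^{d(Q)}$, and treat the conjugacy classes of proper subgroups $J$ by decreasing order. Say that a finite spectrum has type $[a,b]$ if it lives in degrees $\ge a$ and its dual lives in degrees $\ge-b$. Choose $a\le d(J)\le b$ so that $\Phi^JA$ has type $[a,b]$.

Suppose that $a<d(J)$. Let $\bar\rho_J$ be the reduced regular representation. Since $\pi_a\Phi^JA=\operatorname{colim}_k[S^{a-k\bar\rho_J},A]^J$, finitely many generators of this group are represented by maps $Q_+\wedge_JS^{a-k\bar\rho_J}\to A$. Replace $A$ by the cofiber of their sum. On $\Phi^J$, this attaches $(a+1)$-cells that kill $\pi_a$, so the type becomes $[a+1,b]$. The subgroups already treated are unaffected, because they are not subconjugate to $J$.

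If $b>d(J)$, the same operation applied to $DA$ lowers $b$ by one. We eventually reach type $[d(J),d(J)]$. The homology of $\Phi^JA$ is then free and concentrated in degree $d(J)$, so $\Phi^JA$ is a wedge of spheres.
\end{proof}

\begin{prop}\label{prop:test}
Let $K$ be a group and $N=O^p(K)$, and suppose that $|N|$ divides $m$. There are $K$-equivariant $m$-slices $Y^+$ and $Y^-$, in the image of $\phi_N^*$, with the following properties.
\begin{enumerate}
\item If $K=N$, then $\pi_{m/|K|}\Phi^KY^+\ne0$.
\item If $K\ne N$, then $\pi_i\Phi^KY^+\ne0$ for all $i\ge m/|K|$.
\item If $K\ne N$, then $\pi_i\Psi^KY^-\ne0$ and $\pi_i\Phi^KY^-=0$ for all $i\le m/|K|$.
\end{enumerate}
\end{prop}

\begin{proof}
By geometric inflation, we may assume that $N$ is trivial, so $K$ is a $p$-group. If $K$ is trivial, take $\Sigma^mH\Fp$. Otherwise, let $\uF$ be the constant Mackey functor and $\uF^*$ its dual. For $J\neq e$, we have $\pi_0\Psi^JH\uF=0$, since restrictions in $\uF$ are injective. Dually, $\pi_0\Phi^JH\uF^*=0$.

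Choose $A^+$ and $A^-$ by Lemma~\ref{lem:spheres}, with $d(J)=\lceil m/|J|\rceil$ and $d(J)=\lfloor m/|J|\rfloor$ respectively. Put
\[Y^+=A^+\wedge H\uF,\qquad Y^-=A^-\wedge H\uF^*.\]
Both underlying spectra are concentrated in degree $m$. For $J\ne e$, Lemma~\ref{lem:detect} gives the ranges
\[
\begin{array}{c|cc}
 &\Phi^J&\Psi^J\\ \hline
Y^+&\ge\lceil m/|J|\rceil&\le\lceil m/|J|\rceil-1\\
Y^-&\ge\lfloor m/|J|\rfloor+1&\le\lfloor m/|J|\rfloor.
\end{array}
\]
So both are $m$-slices, and the vanishing in (3) holds.

It remains to show that $\pi_i\Phi^KH\uF$ and $\pi_{-i}\Psi^KH\uF^*$ are nonzero for all $i\ge0$. The first is the reduced Bredon homology of $\EP_K$ with coefficients in $\uF$, and the second is its linear dual. All transfers along proper inclusions vanish in $\uF$, so the cellular chain complex splits according to the isotropy type of the cells. Regard $\EP_K$ as the cofiber of $E\PP_{K+}\to S^0$. The fixed cell contributes $\Fp$ in degree $0$. If $J$ has index $p$, then $(E\PP_K)^J$ is a model for $E(K/J)$. The cells with isotropy $J$ therefore contribute $H_{i-1}(BC_p;\Fp)\ne0$ in each degree $i\ge1$.
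\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Sufficiency.} All the conclusions can be checked after localizing at each prime, and then on the summand of one block $\BB=\BB_p(L)$. Write $Y_j=e_L(P^j_jX)_{(p)}$.

If $\BB$ is not active, then $Y_m=0$. If (b) holds, then $\EF'\wedge Y_m=0$ and $\EF\wedge Y_m\simeq Y_m$, and $\Mpi_\alpha Y_m=0$ by \eqref{eq:estimate} and Lemma~\ref{lem:block}. In both cases the two $\E_2$-terms vanish at $(\alpha,m)$, and there is nothing more to prove.

Otherwise, consider the layers $D^j_j=E\FF'_+\wedge\EF\wedge Y_j$ of the fiber of $\varphi$. Their geometric isotropy lies in $\BB\cap\CC$. So for $j\ge m$, the spectrum $S^{-\alpha}\wedge D^j_j$ lives in degrees $\ge\min_{H\in\BB\cap\CC}\delta_H(\alpha,m)$. If this minimum exceeds $-1$, Lemma~\ref{lem:match} applies for all $r$. If it is positive, then $\varphi$ is also bijective on $\E_2^{\alpha,m}$.

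\emph{Necessity.} Suppose that an active block $\BB=\BB_p(L)$ satisfies neither (a) nor (b). It is enough to find a subgroup $K$ and a $K$-equivariant $m$-slice $Y$ for which
\begin{equation}\label{eq:test}
\pi_\alpha^K(\EF\wedge Y)\longrightarrow\pi_\alpha^K(\EF'\wedge Y)
\end{equation}
is not bijective. Indeed, for $X=G_+\wedge_KY$ this is the $G/G$-level of $\varphi$.

We will take $K\in\BB$ and $Y=Y^\pm$ from Proposition~\ref{prop:test}. Note that $\Phi^JY$ and $\Psi^JY$ vanish unless $O^p(K)\subset J\subset K$, and that every such $J$ lies in $\BB$. Since (a) fails, we may choose $H\in\BB\cap\CC$ of minimal order with $\delta_H\le0$.

\emph{Case 1: $H\ne O^p(H)$ or $\delta_H=0$.} Take $K=H$ and $Y=Y^+$. The target of \eqref{eq:test} is zero, because $K\in\FF'$. The geometric isotropy of $E\PP_{K+}\wedge\EF\wedge Y$ consists of proper subgroups $J$ of $K$ in $\BB\cap\CC$, and these have $\delta_J>0$ by minimality. Since $K\notin\FF$, the source of \eqref{eq:test} is therefore $\pi_{|\alpha^K|}\Phi^KY^+$. This is nonzero.

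\emph{Case 2: $H=O^p(H)$ and $\delta_H<0$.} Now $H$ is conjugate to $L$, so $L\in\CC$ and $\BB\cap\FF=\varnothing$. Since (b) fails, there is $K\in\BB$ with $K\notin\FF'$ or $\delta_K\ge0$. Choose $K$ of minimal order. Then $K\ne O^p(K)$, and each $J$ with $O^p(K)\subset J\subsetneq K$ has $J\in\FF'$ and $\delta_J<0$.

For $Y=Y^\pm$, it follows that $\EF\wedge Y\simeq Y$ and that $S^{-\alpha}\wedge F(E\PP_{K+},Y)$ lives in negative degrees. So the source of \eqref{eq:test} is $\pi_{|\alpha^K|}\Psi^KY$. The target is $\pi_{|\alpha^K|}\Phi^KY$ if $K\notin\FF'$, and zero otherwise.

If $\delta_K<0$, then $K\notin\FF'$, and $Y^+$ gives a zero source and a nonzero target. If $\delta_K\ge0$, then $Y^-$ gives a nonzero source and a zero target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:A} with $\CC$ the set of all subgroups, so that the target of $\varphi$ is zero. For the last statement, note that the smallest and largest orders in $\BB_p(L)$ are $|L|$ and $|L|\cdot|N_G(L)/L|_p$.
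\end{proof}

\begin{exam}
Let $G=A_5$. The known cone is $1\le m/x\le60$. The blocks with more than one order have the following sets of orders:
\[\{1,2,4\},\quad\{3,6\},\quad\{5,10\},\quad\{1,3\},\quad\{4,12\},\quad\{1,5\}.\]
Thus the integer-graded slice spectral sequence of every $A_5$-spectrum is empty strictly between the lines of slopes $11$ and $59$. In slice dimensions prime to $30$, all classes lie between slopes $0$ and $4$.
\end{exam}

\section{The strata of the slice spectral sequence}\label{sec:strata}

We begin with the comparison maps. The Tate square \cite{GM} shows that the fiber of $Z\to T_\FF Z$ is an extension of $E\FF_+\wedge Z$ and $F(\EF,Z)$. It also gives a natural cofiber sequence
\begin{equation}\label{eq:MV}
\Sigma^{-1}T_\FF Z\longrightarrow Z\longrightarrow F(E\FF_+,Z)\oplus(\EF\wedge Z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Below, $H$ ranges over $\FF$ and $K$ over its complement.

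By \eqref{eq:estimate}, the fiber of $P^j_jX\to T_\FF P^j_jX$ has vanishing $\Mpi_\beta$ whenever $\delta_H(\beta,j)>0>\delta_K(\beta,j)$ for all $H$ and $K$. Taking $j=m$ and $\beta=\alpha,\alpha-1$ gives the claims about $\E_2$ on $\RR^+_\FF$. If $(\alpha,m)$ and $(\alpha-1,m+r-1)$ lie in $\RR^+_\FF$, then the inequalities hold for $\beta=\alpha-1$ and $m\le j\le m+r-1$. So Lemma~\ref{lem:match} applies.

Similarly, for $Z=P^j_jX$, the last term of \eqref{eq:MV} has vanishing $\Mpi_\beta$ whenever $\delta_H(\beta,j)<0<\delta_K(\beta,j)$ for all $H$ and $K$. Taking $j=m$ and $\beta=\alpha,\alpha+1$ gives the claims about $\E_2$ on $\RR^-_\FF$. If the source and target of a $d_r$ lie in $\RR^-_\FF$, then the inequalities hold for $\beta=\alpha$ and $m\le j\le m+r-1$. Lemma~\ref{lem:match} applies again.
\end{proof}

Next we determine which subgroups contribute to $T_\FF$. Suppose that the geometric isotropy of $Z$ lies in the conjugacy class of $H$, and put $W=N_G(H)/H$. Then
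\begin{equation}\label{eq:single}
Z\simeq G_+\wedge_{N_G(H)}\phi_H^*(EW_+\wedge\Phi^HZ).
\end{equation}
Indeed, the $N_G(H)$-spectrum $\EF[H]\wedge Z$ has geometric isotropy in $\{H\}$, so it is the geometric inflation of a free $W$-spectrum. The map from $Z$ to its coinduction is an equivalence on all geometric fixed points, by the formula for induced spectra in Section~\ref{sec:slices}.

\begin{lem}\label{lem:orbit}
Let $Z$ be a bounded below $G$-spectrum whose geometric isotropy lies in the conjugacy class of $H$. If $\Psi^KZ\ne0$, then some conjugate $H'$ of $H$ is normal in $K$ and $K/H'$ is elementary abelian, possibly trivial.
\end{lem}

\begin{proof}
Restrict to $K$ and filter by a maximal chain of families. This reduces us to the case $G=K$. If $H$ is not normal, then $Z$ is induced from a proper subgroup by \eqref{eq:single}, so $\Psi^KZ=0$. If $H$ is normal, we pass to $Q=K/H$. We must show that $\Psi^Q(EQ_+\wedge B)=0$ whenever $B$ is bounded below and $Q$ is not elementary abelian.

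The fibers of the maps $EQ_+\wedge B\to EQ_+\wedge\tau_{\le j}B$ become arbitrarily connective, and $\Psi^Q$ preserves limits. So we may assume that $B=HM$ for a $\Z[Q]$-module $M$. Then $EQ_+\wedge B$ is a module over $F(EQ_+,H\underline\Z)$.

Let $U$ be the reduced complex regular representation of $Q$. Its Euler class $e\in H^*(Q;\Z)$ restricts to zero on every proper subgroup, and hence on every elementary abelian subgroup. By Quillen's theorem \cite[Theorem 7.1]{Quillen}, a mod $p$ class with this property is nilpotent. Thus, for every prime $p$, some power of $e$ is divisible by $p$. Since $|Q|$ annihilates cohomology in positive degrees, $e$ is nilpotent.

By the Thom isomorphism, some power of $a_U\colon S^0\to S^U$ is therefore null after smashing with $EQ_+\wedge B$. Since $\EP_Q=S^{\infty U}$, we conclude that
\[F(\EP_Q,EQ_+\wedge B)\simeq\lim_j\,S^{-jU}\wedge EQ_+\wedge B=0.\qedhere\]
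\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $Z$ be bounded below, for example $Z=P_mX$. We have $T_\FF Z\simeq T_\FF(E\FF_+\wedge Z)$. A maximal chain of subfamilies of $\FF$ gives a natural finite filtration of $E\FF_+\wedge Z$. It has one quotient $Z_H$ for each conjugacy class in $\FF$. This quotient is bounded below, and is given by the right side of \eqref{eq:single}. In particular, it is an exact functor of the Borel spectrum $\Phi^HZ$.

If $H\notin\partial\FF$, then Lemma~\ref{lem:orbit} gives $\Psi^KZ_H=0$ for all $K\notin\FF$. So $F(\EF,Z_H)=0$ by Lemma~\ref{lem:detect}. It follows that $T_\FF Z_H\simeq\EF\wedge Z_H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Choose $K\notin\FF$ such that $Q=K/H$ is elementary abelian, say of order $p^r$ with basis $g_1,\dots,g_r$. We use a standard module from the theory of rank varieties \cite{Carlson}. Let $c_1,\dots,c_r$ be an $\Fp$-basis of $k=\mathbb{F}_{p^r}$, and put
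\[u=\sum c_i(g_i-1),\qquad M=k[Q]/(u).\]
The ring $k[Q]$ is free over $k[u]/(u^p)$. So $M$ has a complete resolution by copies of $k[Q]$ with differentials $u$ and $u^{p-1}$. Hence $\widehat H^i(Q;M)\cong k$ for all $i$.

Let $Q'$ be the kernel of a nonzero homomorphism $\chi\colon Q\to\Fp$. Since $\sum c_i\chi(g_i)\ne0$, the algebra map $k[Q']\to M$ is surjective on cotangent spaces, and hence surjective. It is bijective by a dimension count. Thus $M$ is free over every proper subgroup.

Put $B=F(EQ_+,\Sigma^{m/|H|}HM)$. Its restriction to each proper subgroup is induced from the trivial group. So $\Phi^JB=\Psi^JB=0$ for $e\ne J\ne Q$. Also, $\Psi^QB=0$, and $\Phi^QB\simeq\Sigma^{m/|H|}HM^{tQ}$ has nonzero homotopy in every degree.

Put $c=\lceil m/|K|\rceil$ in the case of $\RR^+_\FF$, and $c=\lfloor m/|K|\rfloor+2$ in the case of $\RR^-_\FF$. Let $B'$ be the fiber of $B\to\phi_Q^*(\tau_{<c}\Phi^QB)$, and let $Y'=\phi_H^*B'$. Then $\Phi^KY'$ has nonzero homotopy exactly in the degrees $\ge c$, and $\Psi^KY'$ exactly in the degrees $\le c-2$. At $H$, both functors give $\Sigma^{m/|H|}HM$. At all other subgroups, both vanish. By Proposition~\ref{prop:slice}, $Y'$ is an $m$-slice.

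On $\RR^+_\FF$ we have $\delta_H>0>\delta_K$, so $\pi^K_\alpha Y'\cong\pi_{|\alpha^K|}\Phi^KY'\ne0$. On $\RR^-_\FF$ we have $\delta_H<0<\delta_K$, so $\pi^K_\alpha Y'\cong\pi_{|\alpha^K|}\Psi^KY'\ne0$. Take $Y=G_+\wedge_KY'$. Its geometric isotropy consists of the conjugates of $H$ and of $K$, and $K\notin\FF$.
\end{proof}

\begin{rmk}
Fix $V\in RO(G)$ and let $\alpha\in V+\Z$. For $H\subsetneq K$, the difference $\delta_H-\delta_K$ is independent of the choice of $\alpha$, and it has the sign of $m$ once $|m|$ is large. So, apart from finitely many values of $m$, every bidegree of this page with all $\delta_H\ne0$ lies in some $\RR^\pm_\FF$. For $V=0$, there are no exceptional values.
\end{rmk}

The remaining bidegrees off the lines are also controlled by Tate constructions. Choose families $\varnothing=\FF_{-1}\subset\FF_0\subset\dots\subset\FF_c$, ending with all subgroups, such that $\FF_i\setminus\FF_{i-1}$ is the conjugacy class of one subgroup $H_i$. Suppose that all $\delta_H\ne0$. Call $i$ a \emph{descent} if $\delta_{H_i}>0>\delta_{H_{i+1}}$, and an \emph{ascent} if $\delta_{H_i}<0<\delta_{H_{i+1}}$.

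\begin{prop}\label{prop:filtration}
The Mackey functor $\E_2^{\alpha,m}$ has a finite filtration with one quotient for each descent or ascent $i$. This quotient is a subquotient of $\hE_2^{\alpha,m}(\FF_i)$ for a descent, and of $\hE_2^{\alpha+1,m}(\FF_i)$ for an ascent.
\end{prop}

\begin{proof}
Put $Z=S^{-\alpha}\wedge P^m_mX$, $Z_i^+=\EF_i\wedge Z$, and $Z_i^-=F(\EF_i,Z)$. There are cofiber sequences
\begin{equation}\label{eq:zigzag}
Z_i^-\longrightarrow Z_i^+\longrightarrow T_{\FF_i}Z.
\end{equation}
Let $\epsilon_i$ be the sign of $\delta_{H_i}$. By \eqref{eq:estimate}, the fiber of $Z_{i-1}^+\to Z_i^+$ lives in degrees $\ge\delta_{H_i}$, and the cofiber of $Z_i^-\to Z_{i-1}^-$ lives in degrees $\le\delta_{H_i}$. Hence
\[A_i:=\Mpi_0Z_{i-1}^{\epsilon_i}\cong\Mpi_0Z_i^{\epsilon_i}.\]
We have $A_0=\E_2^{\alpha,m}$ and $A_c=0$. If $\epsilon_i=\epsilon_{i+1}$, then $A_i\cong A_{i+1}$. For a descent, \eqref{eq:zigzag} gives an exact sequence $A_{i+1}\to A_i\to\Mpi_0T_{\FF_i}Z$. For an ascent, it gives an exact sequence $\Mpi_1T_{\FF_i}Z\to A_i\to A_{i+1}$. The result follows by downward induction on $i$.
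\end{proof}

\section{Specialization to cyclic \texorpdfstring{$p$}{p}-groups}\label{sec:cyclic}

\begin{prop}\label{prop:normal}
Let $\FF$ be the family of subgroups of a normal subgroup $N\subset G$, and suppose that $\partial\FF=\{N\}$. Then $(T_\FF Z)^G\simeq(\Phi^NZ)^{t\,G/N}$, naturally in bounded below $Z$.
\end{prop}

\begin{proof}
Write $\EF[N]\wedge Z=\phi_N^*Z'$, where the $G/N$-spectrum $Z'$ has underlying Borel spectrum $\Phi^NZ$. The map $Z\to\phi_N^*Z'$ is an equivalence on $\Phi^N$. By the proof of Theorem~\ref{thm:C}(2), it is an equivalence on $T_\FF$. Since $E\FF=E(G/N)$, we have $T_\FF\phi_N^*Z'\simeq\phi_N^*T_{\{e\}}Z'$. Now take fixed points.
\end{proof}

Now let $G=C_{p^n}$, with $H_k$ and $\FF_k$ as in Theorem~\ref{thm:D}. For $0\le k<n$, let $\mu$ be a complex character of $G$ with kernel $H_{k+1}$, and let $a\colon S^0\to S^\mu$ be its Euler class.

\begin{lem}\label{lem:nilpotent}
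For every slice $Y$, the map $a^n\colon T_{\FF_k}Y\to S^{n\mu}\wedge T_{\FF_k}Y$ is null.
\end{lem}

\begin{proof}
Let $Y$ be an $m$-slice, and let $\underline A$ be the Burnside Mackey functor. The fiber $\tau_{\ge1}S^0\wedge Y$ of $Y\to H\underline A\wedge Y$ is slice $\ge m+1$, so it maps trivially to $Y$. Thus $Y$ admits a unital action of $H\underline A$, and $T_{\FF_k}Y$ admits one of $R=F(E\FF_{k+},H\underline A)$. It suffices to show that $a^n=0$ in $\pi^G_\star R$.

Put $Q=G/H_k$, so that $E\FF_k=EQ$. The Thom isomorphism gives
\[\pi^G_{-n\mu}R\cong H^{2n}(Q;\underline A(G/H_k)).\]
Under it, $a^n$ is the image of the $n$-th power of the Euler class of $\mu$ in $H^2(Q;\Z)$. That class is divisible by $p$, since $\mu$ is not faithful on $Q$. Its $n$-th power is therefore zero.
\end{proof}

\begin{lem}\label{lem:split}
Let $A\to B\to T\to\Sigma A$ be a cofiber sequence whose last map factors through a $G$-spectrum $C$ with $\Mpi_0C=\Mpi_1C=0$. Then $\Mpi_0B\cong\Mpi_0A\oplus\Mpi_0T$.
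\end{lem}

\begin{proof}
The last map vanishes on $\Mpi_0$ and $\Mpi_1$, so we have a short exact sequence on $\Mpi_0$. The fiber $T'$ of $T\to C$ maps to $B$ over $T$, and $\Mpi_0T'\cong\Mpi_0T$. This gives a splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Every nontrivial elementary abelian section of $G$ has order $p$, so $\partial\FF_k=\{H_k\}$. Part (1) follows by applying Proposition~\ref{prop:normal} to $S^{-\alpha}\wedge P_\bullet X$.

For (2), keep the notation of the proof of Proposition~\ref{prop:filtration}, and write $T=T_{\FF_k}Z$. The unit sphere $S(n\mu)$ is a finite $G$-CW complex of dimension $2n-1$, and all its cells have isotropy $H_{k+1}$.

Let $k$ be a descent. The restriction of $Z_k^-$ to $H_{k+1}$ lives in degrees $\le\delta_{H_{k+1}}<-2n$. So $C=\Sigma S(n\mu)_+\wedge Z_k^-$ lives in negative degrees. By Lemma~\ref{lem:nilpotent}, the boundary map $T\to\Sigma Z_k^-$ of \eqref{eq:zigzag} becomes null after composition with $a^n$. It therefore factors through $C$, the fiber of $a^n$. Lemma~\ref{lem:split} gives $A_k\cong A_{k+1}\oplus\Mpi_0T$.

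Let $k$ be an ascent. The restriction of $Z_k^+$ to $H_{k+1}$ lives in degrees $\ge\delta_{H_{k+1}}>2n$. So $C=F(S(n\mu)_+,Z_k^+)$ lives in degrees $>1$. By Lemma~\ref{lem:nilpotent}, the map $Z_k^+\to T$ factors through $C$, the cofiber of $a^n\colon S^{-n\mu}\wedge Z_k^+\to Z_k^+$. Applying Lemma~\ref{lem:split} to $\Sigma^{-1}T\to Z_k^-\to Z_k^+$ gives $A_k\cong A_{k+1}\oplus\Mpi_1T$.

For all other $k$ we have $A_k\cong A_{k+1}$. Since $A_n=0$, the formula follows.
\end{proof}

\begin{rmk}\label{rmk:noncyclic}
If $G$ is a non-cyclic $p$-group, then its Frattini subgroup has index at least $p^2$. It lies in $\partial\FF_{\le|G|/p}$, as do the maximal subgroups. By Theorem~\ref{thm:C}(3), the top stratum cannot be described using only the geometric fixed points at subgroups of order $|G|/p$.
\end{rmk}

\begin{exam}
For $G=Q_8$, we have
\[\partial\FF_{\le1}=\{e\},\qquad\partial\FF_{\le2}=\{C_2\},\qquad\partial\FF_{\le4}=\{C_2,\langle i\rangle,\langle j\rangle,\langle k\rangle\}.\]
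By Proposition~\ref{prop:normal}, the stratum between slopes $1$ and $3$ is described by the ordinary Tate spectral sequence for the action of $Q_8/C_2$ on $\Phi^{C_2}P_\bullet X$. The stratum between slopes $3$ and $7$ involves the three subgroups of order four and the center, but not the trivial subgroup.
\end{exam}

\end{document}
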